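\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dt}{\mathrm{det}}

\title[Geometric and algebraic modularity at totally ramified primes]{Geometric and Algebraic Modularity of mod $p$ Hilbert Modular Forms at Totally Ramified Primes}
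\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field of degree $e\ge 2$ in which $p$ is totally ramified. Diamond and Sasaki conjecture that if an irreducible mod $p$ Galois representation arises from a geometric Hilbert modular form, whose weight is at least two and lies in the minimal cone, then it is algebraically modular of the same weight. We prove this for all $p$ when $e=2$, and for all $p$ and $e$ when no twist of the representation is ordinary of weight two at $p$. The main step is a vanishing theorem for automorphic line bundles on the Goren--Oort strata of the Pappas--Rapoport model, which requires no lifting modulo $p^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Modular curves}
Let $\rho:G_\bQ\to\GL_2(\Fb)$ be irreducible and let $k\ge2$. There are two ways to say that $\rho$ is modular of weight $k$. One can ask that it arise from a section of $\omega^k$ on a modular curve in characteristic $p$, or that it occur in the cohomology of the complex curve with coefficients in $\Sym^{k-2}\Fb^2$. The two notions agree. Indeed, the obstruction to lifting a cusp form lies in a coherent $H^1$ which is zero for $k\geq3$ and Eisenstein for $k=2$, and the Eichler--Shimura isomorphism applies to the lift.

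\subsection{Hilbert modular forms at unramified primes}
Let $F$ be totally real. An irreducible representation $\rho:G_F\to\GL_2(\Fb)$ is \emph{geometrically modular} of weight $(k,l)$ if it arises from a section of the automorphic line bundle of that weight on a mod $p$ Hilbert modular variety of level prime to $p$. If all $k_i\geq 2$, it is \emph{algebraically modular} of weight $(k,l)$ if it arises from a Shimura curve or a definite quaternion algebra with coefficients in $\bigotimes_i\dt^{l_i}\otimes\Sym^{k_i-2}$, as in \cite{BDJ}.

Multiplication by partial Hasse invariants shows that the two notions differ in general. For $p$ unramified in $F$, Diamond and Sasaki conjectured that they agree when $k$ lies in the minimal cone \cite[Conjecture 7.5.2]{DS1}. They proved that algebraic modularity implies geometric modularity \cite{DS1,DS2}. The converse was proved by S.~Yang \cite{Yan} when $F$ is quadratic and $p\geq5$ is inert, and when $p\geq\max(5,[F:\bQ])$ is totally split, with a mild hypothesis if $p=5$. The proof combines a vanishing theorem in the style of Lan and Suh \cite{LS} with weight shifting and restriction to Goren--Oort strata. Further results at inert primes have been announced by D.~Yang and S.~Yang; see \cite[\S1.1]{KLS}.

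\subsection{Hilbert modular forms at ramified primes}
When $p$ ramifies one uses the Pappas--Rapoport model. Its partial Hasse invariants were constructed by Reduzzi and Xiao \cite{RX}, its minimal cone was studied by Diamond and Kassaei \cite{DK}, and the conjecture was extended to this setting in \cite{DS2}. For totally ramified primes the open direction is the following.

\begin{conj}[Diamond--Sasaki]\label{conj}
Suppose that $p\cO_F=\fp^e$, where $e=[F:\bQ]\geq2$, and that
\[2\le k_1\le k_2\le\cdots\le k_e\le pk_1.\]
If $\rho$ is irreducible and geometrically modular of weight $(k,l)$, then it is algebraically modular of weight $(k,l)$.
\end{conj}

Even for $e=2$, cases of this conjecture appear as hypotheses in \cite[Theorems 7.4.3 and 7.4.4]{DS2}. One obstacle is that the vanishing theorems above go back to Deligne and Illusie \cite{DI} and need a lifting to $W_2(\Fb)$, whereas the Pappas--Rapoport model is defined over a ramified ring.

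\subsection{Overview of the paper}
We assume throughout that $p\cO_F=\fp^e$ with $e=[F:\bQ]\geq 2$. The prime $p$ is arbitrary. Let $\varepsilon$ be the mod $p$ cyclotomic character. We call $\rho$ \emph{exceptional} if
\[\rho|_{G_{F_\fp}}\simeq\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix}\quad\text{with}\quad \chi_1\chi_2^{-1}=\varepsilon\text{ on inertia}.\]
We call $\rho$ \emph{admissible} if it is irreducible and either $e=2$ or $\rho$ is not exceptional. A maximal ideal $\fm$ of the prime-to-$p$ Hecke algebra is admissible if it is attached to an admissible $\rho$. These conditions are invariant under twisting and duality.

\subsubsection{Vanishing of coherent cohomology}
Let $X$ be a toroidal compactification of the special fiber of the Pappas--Rapoport model, with boundary $\partial$, and let $\omega^k\delta^l$ be the line bundle of weight $(k,l)$.

\begin{thm}\label{thmA}
For every weight $(k,l)$ and every admissible $\fm$,
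\[H^j(X,\omega^k\delta^l(-\partial))_\fm=0\quad\text{for}\quad j>\sum_{i<e}|k_i-2|+\left|\left\lfloor\frac{k_e-2}{p}\right\rfloor\right|.\]
\end{thm}

Thus there is no higher cohomology at $\fm$ in the weights $(2,\dots,2,b)$ with $2\le b\le p+1$, which correspond to the Serre weights. In particular the cusp forms of parallel weight two at $\fm$ lift to characteristic zero. We prove the theorem together with its analogue on every Goren--Oort stratum. The main tool is the partial Frobenius, which here is an $e$-th root of Frobenius of degree $p$.

\subsubsection{Geometric and algebraic modularity}
Our main result is the following.

\begin{thm}\label{thmB}
Let $\rho$ be admissible and geometrically modular of weight $(k,l)$. Put $w=\sum_{i<e}(k_i-2)$, and suppose that
\[2\le k_i\le k_e+1\ \text{ for all }i,\qquad k_e\le p(w+2)+1.\]
Then $\rho$ is algebraically modular of weight $(k,l)$.
\end{thm}

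\begin{cor}\label{corC}
Conjecture \ref{conj} holds if $e=2$, and it holds for all $e$ if $\rho$ is not exceptional. In particular it holds if $\rho|_{G_{F_\fp}}$ is irreducible, and it holds for every $\rho$ if $p$ and $\sum_i k_i$ are odd.
\end{cor}

We do not prove the conjecture for exceptional $\rho$ when $e\geq3$. Remark \ref{missing} states the input that is lacking in that case.

Theorem \ref{thmB} is proved without lifting the given form. We divide it by partial Hasse invariants and restrict it to strata until we reach a line bundle with no higher cohomology. There an Euler characteristic computation produces a Serre weight of $\rho$. For example, let $e=3$, $p\geq5$ and $k=(2,3,4)$. The procedure ends either on $X$ in weight $(2,2,5)$, which gives $\Sym^3$, or on a ruled surface, which gives $\dt\otimes\Sym^1$. These are the two constituents of $\Sym^1\otimes\Sym^2$. The idea of matching restriction to strata with Jordan--H\"older factors comes from the inert quadratic case in \cite{Yan}.

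\subsubsection{Outline and advice for the reader}
Section 2 contains the geometry of the strata and of the partial Frobenius, and Section 3 the input from characteristic zero. Theorems \ref{thmA} and \ref{thmB} are proved in Sections 4 and 5. The induction in Section 4 is easier to follow after reading \S\ref{idea}.

\section{The Pappas--Rapoport Model}
In this section we fix notation and establish the geometric facts that we need. Our general references are \cite{RX} and \cite{D1}. All maps of automorphic bundles are equivariant for the prime-to-$p$ Hecke action unless we say otherwise.

\subsection{Notation}
Fix a uniformizer $\varpi$ of $F_\fp$ and an ordering of the embeddings of $F$. Indices $i$ are taken modulo $e$ and represented in $\{1,\dots,e\}$. Put $n_1=p$ and $n_i=1$ for $i\ne1$. With $\be_i$ the standard basis of $\bZ^e$, put
\[\bh_i=n_i\be_{i-1}-\be_i,\qquad \bb_i=n_i\be_{i-1}+\be_i.\]
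We work at principal level $N$, where $N$ is prime to $p$ and sufficiently divisible. By Chevalley's theorem we may assume that units congruent to $1$ modulo $N$ are congruent to $1$ modulo $\fp$.

Let $Y/\Fb$ be the special fiber of the Pappas--Rapoport model. It is smooth of dimension $e$. It is a coarse moduli space of abelian schemes $A$ with real multiplication and a full flag
\[0=\omega(0)\subset\omega(1)\subset\cdots\subset\omega(e)=\omega_A\subset\cH^1_{\mathrm{dR}}(A),\qquad\varpi\,\omega(i)\subset\omega(i-1).\]
This moduli problem is defined over $\bF_p$, and by Frobenius we mean the resulting $\Fb$-linear endomorphism.

The line bundle $\omega_i=\omega(i)/\omega(i-1)$ lies in the rank two bundle $\cH_i=\varpi^{-1}\omega(i-1)/\omega(i-1)$. There are isomorphisms $\det\cH_i\simeq(\det\cH_{i-1})^{n_i}$, so we write $\delta$ for all these determinants, and $\delta^{p-1}\simeq\cO$. We therefore replace the tuple $l$ by its sum, and the bundle of weight $(k,l)$ is $\omega^k\delta^l=\delta^l\otimes\bigotimes_i\omega_i^{k_i}$. If one forgets the Hecke action, $\delta$ is trivial. Tensoring by $\delta$ twists Hecke eigensystems by a character.

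Let $X$ be a toroidal compactification of $Y$. We use the same notation for canonical extensions to $X$. The cohomology groups of $\omega^k\delta^l$ and $\omega^k\delta^l(-\partial)$ are independent of the cone decomposition and carry Hecke actions. The higher direct images of $\omega^k\delta^l(-\partial)$ on the minimal compactification $Y^{\min}$ vanish \cite{AIP}. Finally,
\begin{equation}\label{ample}
\textstyle\bigotimes_i\omega_i^{M+i}\text{ is ample on }Y^{\min}\text{ for }M\gg0.
\end{equation}
This is because $\bigotimes_i\omega_i$ comes from an ample bundle on the minimal compactification of the Deligne--Pappas model, over which $\bigotimes_i\omega_i^i$ is relatively ample; see \cite[\S3.2.3]{Mic}.

\subsection{The Goren--Oort strata}
There are surjections $\cH_i\to\omega_{i-1}^{n_i}$, induced by $\varpi$ for $i\geq2$ and by Verschiebung for $i=1$. Their restrictions to $\omega_i$ are the partial Hasse invariants $h_i$, of weight $\bh_i$. Let $Z_i$ be the divisor of $h_i$, and put $X_T=\bigcap_{i\in T}Z_i$ for $T\subset\{1,\dots,e\}$, with $X_\emptyset=X$. For $T\neq\emptyset$, the stratum $X_T$ is smooth, projective, of dimension $e-|T|$, and disjoint from $\partial$. We also write $Z_i$ for $Z_i\cap X_T$ when $i\notin T$.

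On $Z_i$ the kernel of $\cH_i\to\omega_{i-1}^{n_i}$ is $\omega_i$, so that
\begin{equation}\label{brel}
\omega^{\bb_i}\simeq\delta\quad\text{on }Z_i.
\end{equation}
The Kodaira--Spencer filtration of $\Omega^1_Y$ has graded pieces $\omega_i^2\delta^{-1}$. By adjunction and \eqref{brel}, the canonical bundle of $X_T$ is
\begin{equation}\label{can}
K_{X_T}\simeq\Big(\bigotimes_{i\notin T}\omega_i^2\delta^{-1}\Big)(-\partial),
\end{equation}
where for $T=\emptyset$ we take $X$ smooth.

A \emph{run} of $T$ is an interval $\{i,\dots,i+r\}\subset\{1,\dots,e\}$, with $r\geq0$, such that
\[i\notin T,\qquad i+1,\dots,i+r\in T,\qquad i+r+1\notin T.\]
We call it even or odd according to the parity of $r$. If $1\notin T$, the runs partition $\{1,\dots,e\}$, there are $\dim X_T$ of them, and we call the one containing $e$ the \emph{last run}. By \eqref{brel}, along a run $\omega_{i+s}$ is isomorphic on $X_T$ to $\omega_i$ for $s$ even and to $\delta\omega_i^{-1}$ for $s$ odd.

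An odd run gives a fibration, obtained by forgetting steps of the flag as in \cite[\S6.2]{Mic}.

\begin{lem}\label{ruling}
Let $\{i,\dots,i+r\}$ be an odd run of $T$. Then $X_T$ is a $\bP^1$-bundle on whose fibers $\omega^k\delta^l$ has degree
\[-k_i+k_{i+1}-\cdots+k_{i+r}.\]
If $i\geq2$, then $Z_i$ is a section of this bundle.
\end{lem}

\begin{proof}
For $m\geq2$, the equation $h_m=0$ says that $\omega(m)=\varpi^{-1}\omega(m-2)$. Hence on $X_T$ the steps $\omega(i+1),\omega(i+3),\dots,\omega(i+r)$ are determined by $\omega(i-1)$. The steps $\omega(i),\omega(i+2),\dots,\omega(i+r-1)$ are determined by the line $\omega_i\subset\cH_i$, and every line gives a valid flag.

The other equations of $X_T$ do not involve the latter steps. This is clear for $h_m$ with $m\geq2$. The equation $h_1=0$ involves only $\omega(1)$ and $\omega(e-1)$, and if $1\in T$ then $i\geq2$ and $i+r\le e-1$. Forgetting these steps therefore exhibits $X_T$ as the bundle of lines in $\cH_i$. On a fiber, $\omega_i$ has degree $-1$, while $\delta$ and the $\omega_m$ outside the run are trivial. This gives the formula. For $i\geq 2$, the divisor $Z_i$ is the locus where $\omega_i$ equals the kernel of $\cH_i\to\omega_{i-1}$, a line defined on the base.
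\end{proof}

A line bundle of negative degree on these fibers has no sections, and one of degree $-1$ has no cohomology.

We also need the following theorem of Micolet \cite[Theorem 1.7]{Mic}, which extends that of Tian and Xiao \cite{TX} to ramified primes.

\begin{thm}[Micolet]\label{JL}
Let $T$ be a nonempty proper subset of $\bZ/e\bZ$, and let $n$ be the number of maximal cyclic intervals in $T$ of odd cardinality. Then $X_T$ is Hecke equivariantly isomorphic to a $(\bP^1)^n$-bundle over a variety $X'_T$. This variety is the special fiber of a smooth proper model of the Shimura variety of a quaternion algebra over $F$ ramified at $|T|+n$ real places and nowhere else.
\end{thm}

\subsection{The partial Frobenius}
Let $\Phi:Y\to Y$ be the partial Frobenius of \cite[\S6]{D1}. On the ordinary locus it divides $A$ by the multiplicative part of $A[\fp]$. It is finite, flat and purely inseparable of degree $p$, it commutes with the Hecke action, and $\Phi^e$ is Frobenius. Moreover
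\begin{equation}\label{pull}
\Phi^*\omega_i\simeq\omega_{i-1}^{n_i},\qquad\Phi^*\delta\simeq\delta,\qquad\Phi^*Z_i=n_iZ_{i-1}.
\end{equation}
The last identity holds because $\Phi^*h_i$ and $h_{i-1}^{n_i}$ have the same weight and nonzero constant $q$-expansions. It follows that $\Phi:X_{T-1}\to X_T$ is an isomorphism if $1\in T$, and is a base change of $\Phi$ if $1\notin T$.

At a cusp, the exponents of $q$-expansions lie in an invertible $\cO_F$-module $P$, and $\Phi^*$ is the inclusion of the series with exponents in $\fp P$ \cite[\S8]{D1}. Any cone decomposition is fixed by a power of $\Phi$. Passing to a common refinement of its translates, we may assume that $\Phi$ extends to a finite endomorphism of $X$. This $X$ may have toric singularities along $\partial$, which does not affect the cohomology groups above.

The next result is a sheaf version of Diamond's description of the kernel of the operator $\Theta$.

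\begin{prop}\label{cartier}
Suppose that $1\notin T$. Let $L$ be an automorphic line bundle on $X_T$, let $0\le a\le p-1$, and put $L'=(\Phi^*L)(aZ_e)$ on $X_{T-1}$. Put $\eta=0$ if $a=0$ and $\eta=1$ otherwise. There is an exact sequence
\[0\to L\to\Phi_*L'\to\Phi_*\big(L'\otimes\omega_e^2\delta^{-1}(\eta Z_e)\big)\to L\otimes\omega_1^2\delta^{-1}(\eta Z_1)\to0,\]
and the associated long exact sequences are Hecke equivariant.
\end{prop}

\begin{proof}
It suffices to treat $T=\emptyset$ and $L=\cO$. Indeed, the terms are then locally free on $Y$, so we may restrict to $X_T$ and tensor by $L$.

First let $a=0$. Locally on $Y$, the sheaf $\Phi_*\cO$ has a basis $1,x,\dots,x^{p-1}$ with $x^p\in\cO$. Thus the sheaf $\Omega_\Phi$ of relative differentials is invertible, the map $d:\Phi_*\cO\to\Phi_*\Omega_\Phi$ has kernel $\cO$, and its cokernel $Q$ is free on $x^{p-1}dx$.

The top graded piece of the Kodaira--Spencer filtration gives a surjection $\Omega_Y^1\to\omega_e^2\delta^{-1}$. The corresponding derivation is $h_e^{-1}\Theta$, which kills pullbacks under $\Phi$ \cite[\S\S5, 9]{D1}. Hence $\Omega_\Phi\simeq\omega_e^2\delta^{-1}$. Over $\bF_p$, the composite $\Phi^{e-1}\circ\Phi$ is the absolute Frobenius. The inverse Cartier operator $g\,dx\mapsto g^px^{p-1}dx$ therefore induces an isomorphism
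\[Q\simeq(\Phi^{e-1})^*\Omega_\Phi\simeq\omega_1^2\delta^{-1}.\]

Along $\partial$ we use logarithmic differentials. In the canonical trivialization of $\omega_e^2\delta^{-1}$, the derivation multiplies $q^m$ by the class of $m$ in $P/\fp P$ \cite[\S8]{D1}. Its kernel and cokernel are both given by the series with exponents in $\fp P$. Since the inverse Cartier operator preserves $d\log q^m$, the sequence extends exactly to $X$.

Now let $a\geq1$. Near $Z_e$ we can take for $x$ an equation of $Z_e$, because $\Phi^*Z_1=pZ_e$ and $\Phi:Z_e\to Z_1$ is an isomorphism. Then $\Phi_*\cO(aZ_e)$ has basis $x^m$ for $-a\le m\le p-1-a$, and $d(x^m)=mx^m\,dx/x$. The only multiple of $p$ in this range is $0$. So the kernel is $\cO$, and the cokernel is free on $dx/x$, which generates $Q(Z_1)$.

All these maps are compatible with refinement of the cone decomposition, and with pullback and trace under change of level. This gives the equivariance.
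\end{proof}

\section{Euler Characteristics}
In this section $\fm$ is the maximal ideal attached to an irreducible representation $\rho$.

\subsection{Algebraic modular forms}
We work in the Grothendieck ring of representations of $\GL_2(\bF_p)$ over $\Fb$. Let $V$ be the standard representation. For $a\in\bZ$, let $S_a$ be the class with character $(x^{a+1}-y^{a+1})/(x-y)$. Thus $S_a=\Sym^aV$ for $a\geq0$, and
\begin{equation}\label{reflect}
S_{-1}=0,\qquad S_{-a-2}=-\dt^{-a-1}S_a.
\end{equation}
Put $V_{k,l}=\dt^l\prod_iS_{k_i-2}$.

Choose a quaternion algebra over $F$ which is split at all finite places and at no more than one real place. For a representation $W$ of $\GL_2(\bF_p)$, let $M(W)$ be the middle cohomology of its Shimura set or Shimura curve of level $N$, with coefficients in $W$. We normalize the coefficient system so that $V_{k,l}$ corresponds to Hilbert modular forms of weight $(k,l)$. The various conventions in the literature differ by a dual and a fixed power of $\dt$. Put
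\[\mu(W)=\dim M(W)_\fm\ \text{ if $e$ is even},\qquad\mu(W)=\tfrac12\dim M(W)_\fm\ \text{ if $e$ is odd}.\]
Since $\rho$ is irreducible, $W\mapsto M(W)_\fm$ is exact, so $\mu$ is additive. If all $k_i\geq2$ and $\mu(V_{k,l})\neq0$, then $\rho$ is algebraically modular of weight $(k,l)$.

\subsection{The Euler characteristic of an automorphic bundle}
Write
\[\chi_T(k,l)=\sum_j(-1)^j\dim H^j(X_T,\omega^k\delta^l(-\partial))_\fm.\]

\begin{prop}\label{euler}
For all $(k,l)$ we have $\chi_\emptyset(k,l)=\mu(V_{k,l})$. More generally, if $1\notin T$ and $k_i=0$ for $i\in T$, then
\[\chi_T(k,l)=(-1)^{|T|}\mu\Big(\dt^{l-|T|}\prod_{i\notin T}S_{k_i-2}\Big).\]
\end{prop}

\begin{proof}
Regard both sides of the first identity as linear forms on $\bZ[\omega_1^{\pm1},\dots,\omega_e^{\pm1},\delta^{\pm1}]$. We claim that both factor through the quotient $R$ by the relations
\[\delta^{p-1}=1,\qquad\omega_i+\delta\omega_i^{-1}=\omega_{i-1}^{n_i}+\delta\omega_{i-1}^{-n_i}.\]
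Up to a unit, the second relation is $(1-\omega^{-\bh_i})(1-\delta\omega^{-\bb_i})=0$. For the left side it therefore follows from \eqref{brel}. On the right side both members act as multiplication by $V$, since $V$ is its own Frobenius twist.

The ring $R$ is finite over $\bZ$. Indeed, the elements $\omega_i+\delta\omega_i^{-1}$ are all equal, and the relation for $i=1$ is a monic equation of degree $p$ for their common value. Hence $u^{-1}\in\bZ[u]$ for each unit $u\in R$. By \eqref{ample} we may choose finitely many ample weights which generate the group $\bZ^e$. Then any translate of the semigroup that they generate spans $R$ over $\bZ[\delta]$. By Serre vanishing on $Y^{\min}$, it is therefore enough to treat weights with all $k_i\geq3$ for which $\omega^k\delta^l(-\partial)$ has no higher cohomology.

In such a weight, the space of mod $p$ cusp forms is the reduction of the space in characteristic zero. The identity then follows from the Jacquet--Langlands correspondence and, for $e$ odd, the Eichler--Shimura isomorphism. No parity condition on $k$ is needed here. After twisting both mod $p$ Hecke modules by the same character, they are reductions of the spaces in characteristic zero with the unitary normalization $l_i=-k_i/2$; see \cite{DS2} and \cite{Yan}.

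For general $T$ we use the Koszul resolution of $\cO_{X_T}$. Write
\[S_{k_i-2}=\sum_{u_i\in\{x,y\}}\frac{u_i^{k_i-1}}{u_i-\bar u_i},\qquad\text{where }u_i\bar u_i=xy.\]
For $i\geq2$, subtracting $\bh_i$ from $k$ multiplies a term of $\prod_iS_{k_i-2}$ by $u_i/u_{i-1}$. The alternating sum thus inserts the factor $\prod_{i\in T}(1-u_i/u_{i-1})$. This vanishes unless $u_i=\bar u_{i-1}$ for all $i\in T$. In that case each $i\in T$ contributes
\[\frac{u_i^{-1}(1-u_i/\bar u_i)}{u_i-\bar u_i}=-\frac1{xy}.\qedhere\]
\end{proof}

\subsection{Weight two}
The following lemma is the only place where the local hypothesis on $\rho$ enters.

\begin{lem}\label{two}
\leavevmode
\begin{enumerate}
\item If $T=\emptyset$, or if $T$ is as in Theorem \ref{JL} and $\dim X'_T>0$, then $H^0(X_T,\cO)_\fm=0$.
\item If $e=2$, then Frobenius is nilpotent on $H^1(X,\cO)_\fm$.
\item If $\rho$ is not exceptional, then $\mu(\dt^l)=\mu(\dt^lS_{p-1})$ for all $l$.
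\item Suppose that $\rho$ is not exceptional, that $T$ is as in Theorem \ref{JL} with $\dim X_T'>0$, and that $H^\bullet(X_T,\cO)_\fm$ is concentrated in one degree. Then Frobenius is nilpotent on it.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that the part of $H^j(X_T,\cO)$ on which Frobenius is bijective is $H^j_{\text{\'et}}(X_T,\bF_p)\otimes\Fb$.

(1) By strong approximation, the Hecke action on connected components factors through the determinant or reduced norm. It is therefore Eisenstein.

(2) Take $X$ smooth. By specialization of fundamental groups, $H^1_{\text{\'et}}(X,\bF_p)$ injects into the $H^1$ of the complex Hilbert modular surface. By the congruence subgroup property \cite{Ser} and Chevalley's theorem on units, the latter group dies on a congruence cover. The Hochschild--Serre sequence then shows that its eigensystems occur in the $H^0$ of that cover, so they are Eisenstein.

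(3) By twisting we may assume that $l=0$. The representation induced from the trivial character of the Borel subgroup has class $1+S_{p-1}$. Hence $\mu(S_{p-1})-\mu(1)$ counts the weight two forms at $\fm$ which are new of Iwahori level at $\fp$. Such a form is ordinary, so its existence would make $\rho$ exceptional \cite{Wil}.

(4) We may replace $X_T$ by $X'_T$. Put $r=\dim X'_T$. It suffices to show that $H^\bullet_{\text{\'et}}(X'_T,\bF_p)$ has Euler characteristic zero at $\fm$. By universal coefficients, this is the Euler characteristic of $H^\bullet_{\text{\'et}}(X'_T,\bQ_p)$ at $\fm$. The latter cohomology is the slope zero part of rational crystalline cohomology.

In characteristic zero, the cohomology at $\fm$ comes from cuspidal representations $\pi$ of parallel weight two which are unramified at $\fp$. On an open subgroup of the Galois group and up to semisimplification, the $\pi$-part is a multiple of a tensor product of $r$ conjugates of $\rho_\pi$; see \cite{Rei} and \cite[\S5]{Nek}. The representation $\rho_\pi$ is crystalline at $\fp$ \cite{Ski}, with slopes $\lambda$ and $1-\lambda$ for some $0\le\lambda\le\frac12$. If $\lambda=0$, weak admissibility makes $\rho_\pi$ ordinary at $\fp$, and $\rho$ is exceptional. So $\lambda>0$. As $\fp$ is the only prime above $p$, the crystalline comparison theorem shows that all slopes on the $\pi$-part are at least $r\lambda>0$.
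\end{proof}

\section{Vanishing on the Goren--Oort Strata}
In this section we prove Theorem \ref{thmA}. We put
\[H^j(T,k)=\bigoplus_{l\bmod p-1}\ \bigoplus_{\fm\text{ admissible}}H^j(X_T,\omega^k\delta^l)_\fm.\]
Powers of $\delta$ can thus be ignored, and we omit them throughout the section.

\subsection{Some auxiliary weights}
Let $\one_T$ be the indicator function of $T$. For $k\in\bZ^e$ define
\[\alpha_i(T,k)=\lceil k_{i-1}/n_i\rceil-\one_T(i),\qquad c_T(k)=\sum_i|\alpha_i(T,k)|.\]
We call $c_T(k)$ the \emph{defect} of $k$ on $X_T$.

\begin{thm}\label{vanish}
We have $H^j(T,k)=0$ for $j<\dim X_T-c_T(k)$.
\end{thm}

The weights with $\alpha_2=\cdots=\alpha_e=0$ are
\[\kappa_T(t)=\big(\one_T(2),\dots,\one_T(e),\,t+p\one_T(1)\big),\qquad t\in\bZ.\]
The defect of $\kappa_T(t)$ is $|\lceil t/p\rceil|$, so it is zero exactly when $1-p\le t\le0$. By Lemma \ref{ruling}, this weight has degree $-1$ on the fibers attached to an odd run not containing $e$. It has degree $t-1$ on the fibers attached to an odd last run.

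By \eqref{pull} we have $\Phi^*k=(k_2,\dots,k_e,pk_1)$. Hence
\begin{align}
\Phi^*\kappa_T(t)-t\bh_e&=\kappa_{T-1}(t)&&\text{if }1\notin T,\label{shift}\\
\Phi^*\kappa_T(t)-(t+p-1)\bb_e&=\kappa_{T-1}(1-p-t)&&\text{if }1\in T.\notag
\end{align}
In the second case $e\in T-1$, and $\Phi$ gives an isomorphism
\begin{equation}\label{rotate}
H^j(T,\kappa_T(t))\simeq H^j(T-1,\kappa_{T-1}(1-p-t)).
\end{equation}
The two weights in \eqref{rotate} have the same defect.

\subsection{The idea behind the induction}\label{idea}
The classical way to prove vanishing in characteristic $p$ is to show that Frobenius is injective on cohomology and then to apply Serre vanishing; see \cite{DI} and, for logarithmic versions, \cite{EV}. We follow this plan with $\Phi$ in place of Frobenius.

Multiplying and dividing by partial Hasse invariants reduces the theorem to weights of defect zero. For such a weight, the two error terms in Proposition \ref{cartier} have defects $1$ and $2$. They obstruct injectivity in degree $j$ through their cohomology in degrees $j-1$ and $j-2$. An induction on $j$ therefore removes them, and this takes the place of the degeneration theorem of Deligne and Illusie. Iterating $\Phi$ then kills every class, except for the structure sheaf, where we use Lemma \ref{two}.

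\subsection{Moving the weight}
We argue by induction on $d=\dim X_T$, the case $d=0$ being empty. From now on we fix $d\geq1$ and assume Theorem \ref{vanish} in dimensions less than $d$.

Suppose that $\alpha_i=\alpha_i(T,k)$ is nonzero, with sign $\sigma$. The \emph{move at $i$} replaces $k$ by
\[k'=k-\sigma\bh_i\ \text{ if }i\notin T,\qquad k'=k-\sigma\bb_i\ \text{ if }i\in T.\]

\begin{lem}\label{move}
We have $c_T(k')\le c_T(k)$. If $j<d-c_T(k)$ and $H^j(T,k')=0$, then $H^j(T,k)=0$. When $\sigma=-1$, this also holds for $j=d-c_T(k)$.
\end{lem}

\begin{proof}
The move lowers $|\alpha_i|$ by one, changes $\alpha_{i+1}$ by at most one, and fixes the other terms. This proves the inequality. If $i\in T$, the two bundles are isomorphic by \eqref{brel}. Suppose then that $i\notin T$, and put $T^+=T\cup\{i\}$.

If $\sigma=1$, there is an exact sequence
\[H^j(T,k')\to H^j(T,k)\to H^j(T^+,k).\]
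Since $c_{T^+}(k)=c_T(k)-1$, the last group vanishes by induction.

If $\sigma=-1$, there is an exact sequence
\[H^{j-1}(T^+,k')\to H^j(T,k)\to H^j(T,k').\]
On $X_{T^+}$ we may replace $k'$ by $k'+\bb_i=k+2n_i\be_{i-1}$. The $i$-th term of the defect of this weight on $X_{T^+}$ is $|\alpha_i+1|=|\alpha_i|-1$, and the other terms are those of $c_T(k)$. So the first group vanishes for $j\le d-c_T(k)$.
\end{proof}

One weight of defect one behaves as if it had defect zero.

\begin{lem}\label{steinberg}
If $1\notin T$ and $|T|$ is odd, then $H^j(T,\kappa_T(-p))=0$ for all $j<d$.
\end{lem}

\begin{proof}
Some run is odd. If it is not the last one, the bundle has no cohomology. Suppose that the last run is odd. If $d=1$, we use that the degree $-p-1$ is negative. If $d\geq2$, then $1$ is not in the last run. The move at $1$ has $\sigma=-1$ and produces a weight of degree $-1$ on the fibers of that run. Now apply Lemma \ref{move}.
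\end{proof}

\begin{lem}\label{reduce}
Fix $j<d$. Suppose that $H^j(T,\kappa_T(-a))=0$ whenever $\dim X_T=d$, $1\notin T$ and $0\le a\le p-1$. Then Theorem \ref{vanish} holds in dimension $d$ and degree $j$.
\end{lem}

\begin{proof}
By Lemma \ref{move} we may perform any sequence of moves. Exhausting the moves at $2,3,\dots,e$ in this order brings $k$ to the form $\kappa_T(t)$. By \eqref{rotate} we may then assume that $1\notin T$.

If $t\notin[1-p,0]$, make a move at $1$, with sign $\sigma$. This changes $k_e$ by $-\sigma p$ and $k_1$ by $\sigma$. One move at each of $2,\dots,e$ carries the change in $k_1$ to the last coordinate, and its sign is reversed at each element of $T$. We arrive at
\[\kappa_T\big(t-\sigma(p-(-1)^{|T|})\big).\]
If $|T|$ is even, repeating this brings $t$ into $[1-p,0]$. If $|T|$ is odd, it brings $t$ into $[-p,0]$, and Lemma \ref{steinberg} covers $t=-p$.
\end{proof}

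\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem \ref{vanish}]
We use a second induction, on $j$. Let $0\le j<d$, and assume the theorem in degrees less than $j$ for all strata of dimension $d$. Let $T$ and $a$ be as in Lemma \ref{reduce}, and let $L$ be the bundle of weight $\kappa_T(-a)$.

\medskip\noindent\emph{Step 1: injectivity of $\Phi$.} By \eqref{shift}, the bundle $L'=(\Phi^*L)(aZ_e)$ has weight $\kappa_{T-1}(-a)$. The last two terms in Proposition \ref{cartier} have weights
\[\begin{array}{lll}
\kappa_{T-1}(0)+2\be_e,&\quad\kappa_T(0)+2\be_1&\quad\text{if }a=0,\\[2pt]
\kappa_{T-1}(1-a)+\be_{e-1},&\quad\kappa_T(p-a)+\be_1&\quad\text{if }a\geq1.
\end{array}\]
In each row the first weight has defect $1$ on $X_{T-1}$, and the second has defect $2$ on $X_T$. By induction, their cohomology vanishes in degrees $j-1$ and $j-2$ respectively. Hence $H^{j-1}(X_T,\Phi_*L'/L)$ has no admissible part, and we obtain an injection
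\begin{equation}\label{inj}
H^j(T,\kappa_T(-a))\hookrightarrow H^j(T-1,\kappa_{T-1}(-a)).
\end{equation}

\medskip\noindent\emph{Step 2: some run is odd.} If that run is not the last, $L$ has no cohomology. Suppose that it is the last. If $d=1$, then $j=0$ and $L$ has negative degree $-a-1$ on the fibers. If $d\geq2$, the run shifts to an odd run of $T-1$ not containing $e$, so the target of \eqref{inj} is zero.

\medskip
We assume from now on that all runs are even. Let $1=i_1<\dots<i_d$ be the indices outside $T$, and put $D=\sum_sZ_{i_s}$. On $X_T$ we have
\begin{equation}\label{even}
L\simeq\omega_{i_d}^{-a},\qquad\omega_{i_s}\simeq\omega_{i_d}\Big(\sum_{s'>s}Z_{i_{s'}}\Big),\qquad\omega_{i_d}^{p-1}\simeq\cO(D).
\end{equation}
Apply \eqref{inj} or \eqref{rotate}, as appropriate, to $T,T-1,\dots,T-e+1$ in turn. The applications of \eqref{rotate} come in blocks of even length, so every application of \eqref{inj} has the same $a$. The composite is an injective endomorphism $\psi$ of $H^j(T,\kappa_T(-a))$. It is Frobenius followed by a map $L^p\to L$. If $a=0$, this map is an isomorphism. If $a\geq1$, it vanishes along all of $D$, because the divisor $Z_e$ introduced at the $i_s$-th stage pulls back to $Z_{i_s}$.

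\medskip\noindent\emph{Step 3: all runs are even and $a\geq1$.} The restriction to $X_T$ of the bundle \eqref{ample} is a product of positive powers of the $\omega_{i_s}$. By \eqref{even}, its $(p-1)$-th power is $\cO(E)$ for an effective divisor $E$ supported on $D$. For $n\gg0$ we have $H^j(X_T,L(-nE))=0$, by Serre duality and Serre vanishing. When $T=\emptyset$ the latter is applied on $Y^{\min}$, using the vanishing of the higher direct images of cuspidal bundles.

Now $\psi^m$ factors through $H^j(X_T,L(-p^{m-1}D))$, and hence through $H^j(X_T,L(-nE))$ for $m\gg0$. So $\psi$ is both injective and nilpotent, and $H^j(T,\kappa_T(-a))=0$.

Taking $a=p-1$ and using the induction, we see that $\cO(-D)$ has no admissible cohomology in degrees at most $j$.

\medskip\noindent\emph{Step 4: all runs are even and $a=0$.} Here $L\simeq\cO$, and Frobenius is injective on $H^j(X_T,\cO)_\fm$ for each admissible $\fm$. If $j=0$ or $e=2$, we conclude by Lemma \ref{two}(1) or (2). We may therefore assume that $j\geq1$ and that $\fm$ is not exceptional.

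Suppose first that $j\le d-2$. By \eqref{even}, the sheaf $\cO(-Z_1)/\cO(-D)$ has a filtration with graded pieces
\[\omega_{i_{s-1}}\omega_{i_d}^{-p}\big|_{Z_{i_s}},\qquad 2\le s\le d.\]
The set $T\cup\{i_s\}$ has an odd run starting at $i_{s-1}$. For $s<d$ the piece has degree $-1$ on the corresponding fibers, so it has no cohomology. For $s=d$ it is $\omega_{i_{d-1}}^{p+1}$, which is the bundle of weight $\kappa_{T\cup\{i_d\}}(-p)$. Its $H^j$ vanishes at $\fm$ by Lemma \ref{steinberg} in dimension $d-1$. Together with Step 3 this gives $H^j(X_T,\cO(-Z_1))_\fm=0$, so that
\[H^j(X_T,\cO)_\fm\hookrightarrow H^j(X_{T\cup\{1\}},\cO)_\fm.\]
The weight $\kappa_T(0)$ has defect $1$ on $X_{T\cup\{1\}}$. So by induction on $d$, the cohomology of $\cO$ on this stratum vanishes at $\fm$ below degree $d-2$. By Theorem \ref{JL}, the stratum is a $\bP^1$-bundle over a quaternionic Shimura variety of dimension $d-2\geq1$, so this cohomology also vanishes above degree $d-2$. Frobenius is then nilpotent on it by Lemma \ref{two}(4). It follows that $H^j(X_T,\cO)_\fm=0$.

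Finally, suppose that $j=d-1$. By induction on $j$ and Step 3, $H^\bullet(D,\cO)_\fm$ is concentrated in degree $d-1$. By Proposition \ref{euler}, \eqref{even} and \eqref{reflect}, its Euler characteristic is
\[(-1)^{|T|}\mu\big(\dt^{-|T|}S_{-2}^{\,d-1}(S_{-2}-S_{-p-1})\big)=(-1)^e\mu\big(\dt^{-e}(1-S_{p-1})\big).\]
This is zero by Lemma \ref{two}(3). Hence $H^{d-1}(D,\cO)_\fm=0$, and Step 3 gives $H^{d-1}(X_T,\cO)_\fm=0$. By Lemma \ref{reduce}, both inductions are complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Serre duality replaces $\rho$ by a twist of its dual, so it preserves admissibility. By \eqref{can}, the dual of $\omega^k(-\partial)$ has weight $(2,\dots,2)-k$. The defect of this weight on $X$ is the stated bound.
\end{proof}

\begin{rem}\label{missing}
Admissibility was needed, beyond irreducibility, only in Step 4. Theorems \ref{thmA} and \ref{thmB} would therefore hold for all irreducible $\rho$ if $H^j_{\text{\'et}}(X_T,\bF_p)$ were known to be Eisenstein for $j<\dim X_T$, whenever $1\notin T$ and all runs of $T$ are even.
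\end{rem}

\section{From Geometric to Algebraic Modularity}
In this section we prove Theorem \ref{thmB}. We fix an admissible $\fm$ and keep track of the powers of $\delta$ again.

\subsection{Some auxiliary representations}
For representations $A$ and $B$ of $\GL_2(\bF_p)$, write $A\preceq B$ if every Jordan--H\"older factor of $A$ is one of $B$. Write $A\approx B$ if $A\preceq B\preceq A$. These relations are preserved by tensor products. If $A\preceq B$ and $\mu(B)=0$, then $\mu(A)=0$.

Write an integer $a\geq0$ as $a=s+pc$ with $0\le s\le p-1$. Comparing characters, and using that Frobenius twists are trivial on $\GL_2(\bF_p)$, we have
\begin{equation}\label{rel}
VS_a=S_{a+1}+\dt\,S_{a-1},\qquad S_a=S_cS_s+\dt^{s+1}S_{c-1}S_{p-2-s}.
\end{equation}
The first relation shows that for $u,b\geq0$ we have $V^uS_b\approx\sum_i\dt^iS_{b+u-2i}$, where $0\le i\le\min(u,(b+u)/2)$. With the Clebsch--Gordan formula, this gives
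\begin{equation}\label{sat}
V^uS_b\approx S_uS_b\ \text{ if }u\le b+1,\qquad V^uS_b\approx V^{u+b}\ \text{ if }b\le u+1.
\end{equation}
We define
\[W_a=V^cS_s+\dt^{s+1}V^{c-1}S_{p-2-s}.\]
Here and below, terms containing $V^{-1}$ are omitted. In particular $W_a=S_a$ for $a\le p-1$.

\begin{lem}\label{reps}
\leavevmode
\begin{enumerate}
\item We have $S_a\preceq W_a$. If $c\le w+1$, then $V^wS_a\approx V^wW_a$.
\item We have $W_{a+1}\preceq VW_a$. If $a\geq1$, then $\dt\,W_{a-1}\preceq VW_a$.
\item If $a\geq p$, then $VW_{a-p}\preceq W_a$.
\item If $p\le a\le2p-2$, then $\dt^aW_{2p-2-a}\preceq W_a$. If $a\geq2p-1$, then $W_{a-2p+2}\preceq W_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{rel} and \eqref{sat}. For (2), if $s\le p-2$ then \eqref{rel} gives $VW_a=W_{a+1}+\dt\,W_{a-1}$, with $W_{-1}=0$. If $s=p-1$, then
\begin{align*}
VW_a&=V^{c+1}+2\,\dt\,V^cS_{p-2},\\
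W_{a+1}&=V^{c+1}+\dt\,V^cS_{p-2},\\
\dt\,W_{a-1}&=\dt\,V^{c-1}+\dt\,V^cS_{p-2},
\end{align*}
and we use $\dt\preceq V^2$. Part (3) and the first half of (4) follow from the definition, since $\dt^p=\dt$. By (2) and (3), $W_{a-p+1}\preceq W_a$ for $a\geq p$. Applying this twice gives the second half of (4).
\end{proof}

\subsection{Descending through the strata}
For $1\le d\le e$ let $Y_d=X_{\{d+1,\dots,e\}}$, so that $\dim Y_d=d$ and $Y_e=X$. For $w\geq0$ and $a,t\in\bZ$, define a line bundle on $Y_d$ by
\[\cA_d(w,a,t)=\omega_1^w\,(\omega_1\cdots\omega_{d-1})^2\,\delta^{t+e-d}\otimes
\begin{cases}\omega_d^{a+2}&\text{if $e-d$ is even},\\ \omega_d^{-a}\delta^{a+1}&\text{if $e-d$ is odd}.\end{cases}\]
Put $M_d(w,a,t)=H^0(Y_d,\cA_d(w,a,t)(-\partial))_\fm$.

If $e-d$ is odd, then $\{d,\dots,e\}$ is an odd run. The bundle has degree $a$ on its fibers if $d\geq2$, and degree $a-w$ if $d=1$. Hence
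\begin{equation}\label{neg}
M_d(w,a,t)=0\quad\text{if $e-d$ is odd and $a<0$}.
\end{equation}

\begin{lem}\label{base}
Suppose that $0\le a\le p-1$, or that $d=1$ and $a\geq0$. Then
\[\dim M_d(0,a,t)=\mu(\dt^tS_a).\]
\end{lem}

\begin{proof}
By Proposition \ref{euler} and \eqref{reflect}, the right side is the Euler characteristic. We must therefore show that there is no higher cohomology at $\fm$. Put $T=\{d+1,\dots,e\}$. Up to a power of $\delta$, the Serre dual bundle is $\omega_d^{-a}$ if $e-d$ is even and $\omega_d^{a+2}$ if $e-d$ is odd. These are the bundles of weights $\kappa_T(-a)$ and $\kappa_T(-a-1)$ respectively. For $a\le p-1$, we apply Theorem \ref{vanish} and Lemma \ref{steinberg}. If $d=1$ and $a\geq1$, the dual bundle has negative degree on every component of the curve $Y_1$. This follows from \eqref{ample} in the even case and from Lemma \ref{ruling} in the odd case.
\end{proof}

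\begin{prop}\label{descent}
Let $w,a\geq0$. If $\mu(\dt^tV^wW_a)=0$, then $M_d(w,a,t)=0$ for all $d$.
\end{prop}

\begin{proof}
We use induction on $d$ and then on $2a+3w$.

If $d=1$, then $\cA_1(w,a,t)$ equals $\cA_1(0,a+w,t)$ when $e-1$ is even, and $\cA_1(0,a-w,t+w)$ when $e-1$ is odd. We have $S_{a+w}\preceq V^wW_a$, and $\dt^wS_{a-w}\preceq V^wW_a$ if $a\geq w$. So the result follows from Lemma \ref{base} and \eqref{neg}.

Let $d\geq2$. If $w=0$ and $a\le p-1$, we again apply Lemma \ref{base}. Two cases remain.

\medskip\noindent\emph{Case 1: $w\geq1$.} Every section of $\cA_d(w,a,t)$ is divisible successively by $h_2,\dots,h_{d-1}$. Indeed, for $2\le i\le d-1$ the stratum $Z_i\subset Y_d$ has the odd run $\{i-1,i\}$. On its fibers, the bundle obtained after the previous divisions has degree $-w$ if $i=2$, and $-1$ if $i>2$. Hence
\[M_d(w,a,t)\simeq H^0\big(Y_d,\omega_{d-1}\otimes\cA_d(w-1,a,t)(-\partial)\big)_\fm.\]
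For $d=2$ this is a tautology.

Now restrict to the divisor $Y_{d-1}$ of $h_d$, on which $\omega_d\simeq\delta\omega_{d-1}^{-1}$. If $e-d$ is even, we obtain an exact sequence
\[0\to M_d(w-1,a+1,t)\to M_d(w,a,t)\to M_{d-1}(w-1,a-1,t+1).\]
If $e-d$ is odd, we obtain
\[0\to M_d(w-1,a-1,t+1)\to M_d(w,a,t)\to M_{d-1}(w-1,a+1,t).\]
The outer terms vanish by induction and Lemma \ref{reps}(2). When $a=0$, we use \eqref{neg} for the term containing $a-1$.

\medskip\noindent\emph{Case 2: $w=0$ and $a\geq p$.} We restrict to the divisor $Z_1\subset Y_d$, which $\Phi$ identifies with $Y_{d-1}$. Put $a'=2p-2-a$. On $Y_d$, the bundle $\omega_e$ is $\omega_d$ or $\delta\omega_d^{-1}$ according as $e-d$ is even or odd, and similarly on $Y_{d-1}$. Using this and \eqref{pull}, we find for both parities that
\[\cA_d(0,a,t)(-Z_1)\simeq\cA_d(1,a-p,t),\qquad\Phi^*\big(\cA_d(0,a,t)|_{Z_1}\big)\simeq\cA_{d-1}(0,a',t+a).\]
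This gives an exact sequence
\[0\to M_d(1,a-p,t)\to M_d(0,a,t)\to M_{d-1}(0,a',t+a).\]
The first term vanishes by induction and Lemma \ref{reps}(3), since $2(a-p)+3<2a$. If $a'\geq0$, the last term vanishes by induction and Lemma \ref{reps}(4). If $a'<0$ and $e-d$ is even, it vanishes by \eqref{neg}.

Suppose finally that $a'<0$ and $e-d$ is odd. By Lemma \ref{ruling}, $Y_d$ is a $\bP^1$-bundle with section $Y_{d-1}$. The formula defining $\cA_{d-1}(0,a',t+a)$ also defines a line bundle on $Y_d$, which is trivial on the fibers. Restriction to $Y_{d-1}$ is therefore an isomorphism on its global sections. Multiplying on $Y_d$ by $h_d^{-a'}$ gives an injection
\[M_{d-1}(0,a',t+a)\hookrightarrow M_d(0,-a',t+2p-2)\simeq M_d(0,a-2p+2,t).\]
The target vanishes by induction and Lemma \ref{reps}(4).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $f$ be an eigenform of weight $(k,l)$ giving rise to $\rho$, and let $\fm$ be its maximal ideal. We may take its level to be sufficiently divisible. By Koecher's principle $f$ extends to $X$. It is cuspidal, because $\rho$ is irreducible and the Hecke action on constant terms is Eisenstein.

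Put $a=k_e-2$. The product $h_2\cdots h_i$ has weight $\be_1-\be_i$, so
\[f\prod_{1<i<e}(h_2\cdots h_i)^{k_i-2}\]
is a nonzero element of $M_e(w,a,l)$. By Proposition \ref{descent}, $\mu(\dt^lV^wW_a)\neq0$.

The hypothesis $k_e\le p(w+2)+1$ says that $\lfloor a/p\rfloor\le w+1$. So $V^wW_a\approx V^wS_a$ by Lemma \ref{reps}(1). Since $k_i-2\le a+1$ for all $i<e$, repeated use of \eqref{sat} gives $\dt^lV^wS_a\approx V_{k,l}$. Therefore $\mu(V_{k,l})\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The weights in Conjecture \ref{conj} satisfy the hypotheses of Theorem \ref{thmB}, because $w+2\geq k_1$. It remains to check the statement about parity. Let $p$ be odd, and let $\nu$ be the fundamental character of level one of the inertia group at $\fp$, so that $\varepsilon=\nu^e$ on inertia. If $\rho$ has geometric weight $(k,l)$, then $\det\rho$ is on inertia a power of $\nu$ whose exponent has the parity of $\sum_i(k_i-1)$. If $\rho$ is exceptional, then $\det\rho=\chi_2^2\varepsilon$ on inertia, so this exponent has the parity of $e$. In that case $\sum_ik_i$ is even.
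\end{proof}

\end{document}
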